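\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\calA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Localization of dynamical optimal transport]{Localization of dynamical optimal transport in the planar random conductance model}
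\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical optimal transport on a stationary random graph is known to homogenize. We study the microscopic structure of the optimal curves for i.i.d.\ weights on $\Z^2$. However weak the disorder, the moving mass concentrates on a vanishing fraction of the vertices. The reason is that the stationary cell problem has no minimizer in any direction. As a consequence, the entropy diverges along discrete geodesics, even between smooth densities. We also show that for weak disorder the homogenized energy density is not a quadratic form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formula of Benamou and Brenier \cite{BB} writes the quadratic Kantorovich distance $W_2$ as the least kinetic action of a curve of measures. A version of this action on graphs was found in \cite{Maas,Mielke,CHLZ}. For the resulting distance, the heat equation of a reversible Markov chain is the gradient flow of the entropy, and the behavior of the entropy along geodesics defines a discrete Ricci curvature \cite{EM}. One would therefore like to understand both the distance and its geodesics on large graphs. The distance has been studied in a series of works.

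Gigli and Maas \cite{GM} recover $W_2$ from the discrete torus, and Garc\'ia Trillos \cite{GT} recovers it from random geometric graphs of diverging degree.

Gladbach, Kopfer, and Maas \cite{GKM} find that finite volume meshes produce $W_2$ only under an isotropy condition. Together with Portinale \cite{GKMP} they compute the limit on periodic graphs from a finite-dimensional cell problem.

Gladbach and Kopfer \cite{GK}, building on \cite{GMP}, treat stationary random graphs of bounded degree. The action $\Gamma$-converges to a continuous action, whose energy density $f$ is a limit of minimum problems on large boxes.

This last theorem identifies the cost of transport in a random medium. It leaves open how the mass travels, and whether $f$ is quadratic. In a periodic medium the cell problem has a minimizer, which tells the mass how to distribute itself over each period. In linear stochastic homogenization the stationary corrector plays the same role. It is natural to expect a stationary density and flux in the present problem too, at least for weak disorder. Without disorder the uniform flow is optimal, and the discrete action penalizes variations of the density across the flow.

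We show that this expectation is wrong in the plane, for every non-deterministic i.i.d.\ law and every direction. Optimal transport selects a set of vertices of vanishing density and sends almost all of the moving mass through it. To our knowledge this is the first localization theorem for a dynamical transport distance on graphs.

The closest results concern other models. In first-passage percolation, Benjamini, Kalai, and Schramm \cite{BKS} asked whether a long geodesic can pass through a given vertex with probability bounded below. In the plane this was answered negatively, under various hypotheses, by Damron and Hanson \cite{DH}, Ahlberg and Hoffman \cite{AH}, and Dembin, Elboim, and Peled \cite{DEP}. Directed polymers in one or two transversal dimensions are localized at every temperature \cite{CH,CSY,Lacoin}, and Janjigian and Rassoul-Agha \cite{JR} exclude shift-covariant bi-infinite polymer measures in the plane. These works use the ordering of geodesics or the linear structure of partition functions. Neither is available here: the discrete action is not additive over paths, and its optimality conditions form a nonlinear system for which we know no comparison principle.

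Our proof rests on a comparison of the type introduced by Imry and Ma \cite{IM} and made rigorous by Aizenman and Wehr \cite{AW}. Suppose that a stationary minimizer exists, and take a tube of length $T$ and width $W\ll T$ along the flow. The total weight of the tube fluctuates by $\sqrt{TW}$. We show that the flow through the tube can be multiplied by any fixed factor at a cost of order $W$. Doing so whenever the fluctuation is favorable beats the minimizer.

The difficulty is to reach the cost $W$, since the additional flux has to be collected from far away and returned afterwards. We first prove that a stationary minimizer charges every vertex. This is a planar counting argument in the spirit of Burton and Keane \cite{BK}. We then represent the minimizer by a random walk, and reweight the bridges of this walk. The entropy method of Kaimanovich and Vershik \cite{KV}, in its form for stationary environments \cite{BC,BDKY}, shows that the bridges are spread out enough for this to work. The change of measure in a box is related to the one in \cite{Lacoin}.

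\subsection{Main result}

Let $(\sigma_e)$ be i.i.d.\ weights on the nearest-neighbor edges of $\Z^2$, with values in $[\lambda,\Lambda]\subset(0,\infty)$. \emph{We assume throughout that their law is not a Dirac mass.} We fix a mean of the form
\begin{equation}\label{eq:theta}
\theta(r,s)=\int r^as^{1-a}\,d\varpi(a),
\end{equation}
where $\varpi$ is a probability measure on $(0,1)$ which is invariant under $a\mapsto1-a$. The Lebesgue measure gives the logarithmic mean, which is the one attached to the heat equation, and $\delta_{1/2}$ gives the geometric mean.

A \emph{flow} is an antisymmetric function $J$ on oriented edges, and $\dive J(x)=\sum_{y\sim x}J(x,y)$. For $m\colon\Z^2\to[0,\infty)$ and $e=\{x,y\}$ we write
\[
\theta_e(m)=\theta(m(x),m(y)),\qquad \ell_e(m,J)=\frac{J(x,y)^2}{\theta_e(m)},
\]
with $0/0=0$. A curve of probability measures $(m_t)_{t\in[0,1]}$ and flows $(J_t)$ with $\partial_tm+\dive J=0$ has the action
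\[
\calA_\eps(m,J)=\eps^2\int_0^1\sum_e\sigma_e\,\ell_e(m_t,J_t)\,dt .
\]
We place the vertex $x$ at $\eps x$, and regard $m$ and $J$ as measures on $(0,1)\times\R^2$. The flow along $(x,y)$ contributes the vector $\eps J(x,y)(y-x)$, spread over the edge. By \cite{GK}, almost surely $\calA_\eps$ $\Gamma$-converges to
\[
A(\rho,j)=\int f\Big(\frac{dj}{d\rho}\Big)\,d\rho,\qquad \partial_t\rho+\dive j=0,
\]
with a deterministic density $f$, see Section \ref{sec:known}. A \emph{recovery sequence} is a sequence of curves $(m^\eps,J^\eps)$, $\eps\to0$, which converges narrowly to some $(\rho,j)$ and satisfies $\calA_\eps(m^\eps,J^\eps)\to A(\rho,j)<\infty$. Discrete geodesics are the main example.

An evenly spread probability measure gives each vertex a mass of order $\eps^2$. Our main result says that vertices with such masses carry none of the transport.

\begin{theorem}[Localization]\label{thm:main}
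Almost surely, the following holds for every recovery sequence $(m^\eps,J^\eps)$ with limit $(\rho,j)$ and velocity $v=dj/d\rho$.
\begin{enumerate}
\item For every $M>0$, each vague limit point of the truncated measures $\min\{m^\eps,M\eps^2\}$ is concentrated on $\{v=0\}$.
\item If $v\ne0$ holds $\rho$-almost everywhere, then there are sets $\mathcal K^\eps_t\subset\Z^2$ with
\[
\sup_t\,\eps^2|\mathcal K_t^\eps|\to0\qquad\text{and}\qquad\int_0^1m^\eps_t(\mathcal K_t^\eps)\,dt\to1 .
\]
\end{enumerate}
\end{theorem}

Behind this is a statement about the cell problem. Let $e_1,e_2$ be the unit vectors. For stationary functions $g$ of vertices and $G$ of unoriented edges, and for a stationary flow $K$, we set
\[
\ip g=\E g(0),\qquad\ip G=\sum_{i=1}^2\E G(\{0,e_i\}),\qquad[K]=\big(\E K(0,e_1),\E K(0,e_2)\big).
\]
A \emph{stationary pair} consists of a random function $\mu\ge0$ on $\Z^2$ and a random flow $K$ with $\dive K=0$, both integrable, such that $(\sigma,\mu,K)$ has a translation invariant law. The pair may depend on additional randomness.

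\begin{theorem}[No stationary minimizer]\label{thm:cell}
For all $v\in\R^2$,
\begin{equation}\label{eq:stat}
f(v)=\inf\big\{\ip{\sigma\ell(\mu,K)}:\ (\mu,K)\text{ a stationary pair},\ \ip\mu=1,\ [K]=v\big\}.
\end{equation}
If $v\ne0$, the infimum is not attained.
\end{theorem}

Let $C(\rho_0,\rho_1)$ be the minimum of $A$ among curves from $\rho_0$ to $\rho_1$, and let $a_{\rm hom}$ be the effective conductivity of the conductances $1/\sigma_e$. The next corollary is proved in Section \ref{sec:cor}.

\begin{cor}\label{cor:main}
We have $f(v)<v\cdot a_{\rm hom}^{-1}v$ for all $v\ne0$. Moreover, the following holds almost surely. Let $\rho_0\neq\rho_1$ be probability measures with $W_2(\rho_0,\rho_1)<\infty$. Let $(m^\eps,J^\eps)$ be curves with $m_0^\eps\to\rho_0$ and $m_1^\eps\to\rho_1$ narrowly and $\calA_\eps(m^\eps,J^\eps)\to C(\rho_0,\rho_1)$. Then
\begin{equation}\label{eq:U}
\int_0^1\eps^2\sum_xU\big(\eps^{-2}m_t^\eps(x)\big)\,dt\to\infty
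\end{equation}
for every continuous $U\ge0$ with $U(r)/r\to\infty$ as $r\to\infty$.
\end{cor}

The choice $U(r)=r\log_+r$ shows that the entropy diverges along discrete geodesics, even if the endpoints discretize smooth compactly supported densities. (The negative part of the entropy is controlled by second moments, which stay bounded along curves of bounded action.) So displacement convexity fails by an unbounded amount. The first assertion says that the limit distance is strictly smaller than the one which governs the homogenized heat equation. Such a gap was seen before on anisotropic meshes \cite{GKM} and in continuous periodic media \cite{GY}.

Our last result answers the second question above for weak disorder.

\begin{theorem}[The limit is not Riemannian]\label{thm:finsler}
Let $\sigma_e=1+\delta\zeta_e$, where the $\zeta_e$ are i.i.d., centered, bounded by $1$ and not identically zero. There are $c,C>0$ such that for all small $\delta>0$
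\[
f(1,0)\le1-c\,\delta^{3/2}\qquad\text{and}\qquad\tfrac12f(1,1)\ge1-C\delta^2\log(1/\delta).
\]
In particular, $f$ is not a quadratic form for small $\delta$.
\end{theorem}

Theorem \ref{thm:main} is qualitative: we obtain no rate for $\eps^2|\mathcal K^\eps_t|$. We prove nothing in higher dimensions. The analogy with polymers suggests that stationary minimizers may exist for weak disorder in dimension four and above.

\section{Preliminaries}

\subsection{Notation}

We write $\nabla u(x,y)=u(y)-u(x)$. The product of two flows is a function of unoriented edges, and $\sum_e$ counts each edge once. Thus $\sum_eJ\nabla u=-\sum_xu\dive J$ if $J$ or $u$ has finite support. For $v\in\R^2$, the constant flow is $\hat v(x,y)=v\cdot(y-x)$. For a function $\psi$ on the unit squares of the lattice, $\nabla^\perp\psi(x,y)$ is the value to the left of $(x,y)$ minus the value to the right. This flow is divergence-free. Constants $c,C$ may change from line to line.

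The mean $\theta$ is concave, nondecreasing, $1$-homogeneous, and smooth on $(0,\infty)^2$. It satisfies $\min\{r,s\}\le\theta(r,s)\le(r+s)/2$ and
\begin{equation}\label{eq:vanish}
\theta(r,0)=0,\qquad\lim_{r\to\infty}\theta(r,1)=\infty .
\end{equation}
The function $\ell_e$ is convex, lower semicontinuous and $1$-homogeneous. We also use
\begin{equation}\label{eq:young}
\min\{a,1-a\}(\sqrt r-\sqrt s)^2\le ar+(1-a)s-r^as^{1-a}\le(\sqrt r-\sqrt s)^2 .
\end{equation}
For $a\le1/2$, the first inequality is $(\sqrt{rs})^{2a}s^{1-2a}\le2a\sqrt{rs}+(1-2a)s$. The second follows by adding the nonnegative middle terms for $a$ and $1-a$.

\subsection{The homogenization theorem}\label{sec:known}

We quote the following facts from \cite[Theorem 1.1, Corollary 1.2, Sections 2.7--2.9]{GK}. Edges are counted twice there, so the weights in \cite{GK} correspond to our $\sigma/2$. Almost surely:
\begin{enumerate}
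\item The density $f$ is given by the cell formula
\begin{equation}\label{eq:cell}
f(v)=\lim_{L\to\infty}L^{-2}\inf\sum_{e\subset[0,L]^2}\sigma_e\ell_e(m,J).
\end{equation}
The infimum is over $m\ge0$ of total mass $L^2$ and divergence-free $J$ with $J=\hat v$ within a fixed distance of the complement of $[0,L]^2$.
\item Curves of bounded action whose initial data converge narrowly have a narrowly convergent subsequence, along which $m_t^\eps\to\rho_t$ for every $t$. The limit solves the continuity equation, and $A(\rho,j)\le\liminf\calA_\eps(m^\eps,J^\eps)$.
\item If the endpoints converge in $W_2$, the minimal actions converge to $C(\rho_0,\rho_1)$.
\end{enumerate}

\subsection{Calibrations}

The following is a local and time-independent form of the Hamilton--Jacobi subsolutions of \cite{EMW,GLM}.

\begin{defi}
A \emph{calibration of level $H$} consists of a gradient $\xi=\nabla u$ and a function $\alpha\ge0$ on oriented edges such that
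\begin{gather}
\sigma_e^{-1}\xi(x,y)^2\,\theta(r,s)\le\alpha(x,y)r+\alpha(y,x)s\quad\text{for all }e=\{x,y\}\text{ and }r,s\ge0,\label{eq:cal1}\\
\sum_{y\sim x}\alpha(x,y)\le H\quad\text{for all }x.\label{eq:cal2}
\end{gather}
The \emph{excess} of $(m,J)$ at the edge $e=\{x,y\}$ and at the vertex $x$ is
\begin{align*}
\cD_e(m,J)&=\sigma_e\ell_e(m,J)-2J\xi+\alpha(x,y)m(x)+\alpha(y,x)m(y),\\
\cD_x(m)&=\Big(H-\sum_{y\sim x}\alpha(x,y)\Big)m(x).
\end{align*}
\end{defi}

The constraints are closed and convex in $(\xi,\alpha)$, and they imply $\xi^2\le2\Lambda H$. The excess is convex in $(m,J)$ and lower semicontinuous in all variables. It is nonnegative, since for $\theta_e=\theta_e(m)>0$
\begin{equation}\label{eq:split}
\cD_e=\frac{\sigma_e}{\theta_e}\Big(J-\frac{\theta_e\xi}{\sigma_e}\Big)^2+\Big(\alpha(x,y)m(x)+\alpha(y,x)m(y)-\frac{\theta_e\xi^2}{\sigma_e}\Big).
\end{equation}
If $\theta_e=0$, then either $\cD_e=\infty$, or $J=0$ and only the second bracket remains.

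\begin{lemma}\label{lem:divcurl}
Let $(\sigma,\xi,\alpha)$ be stationary and ergodic, where $(\xi,\alpha)$ is a calibration of level $H$. Let $p=[\xi]$, which we call the \emph{slope}.
\begin{enumerate}
\item The function $\chi(x)=u(x)-u(0)-p\cdot x$ satisfies $L^{-1}\max_{|x|\le L}|\chi(x)|\to0$ almost surely.
\item Let $\mu\ge0$ and $K$ be integrable with $\dive K=0$. Assume that the law of $(\sigma,\xi,\alpha,\mu,K)$ is invariant under $n_0\Z^2$ for some $n_0\ge1$, and average all means over a period. Then the mean excess per vertex equals
\begin{equation}\label{eq:meanexcess}
\ip{\sigma\ell(\mu,K)}+H\ip\mu-2p\cdot[K].
\end{equation}
In particular, this number is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\chi(L\,\cdot)/L$ are uniformly Lipschitz and vanish at the origin. Their gradients tend weakly to zero by the ergodic theorem. This gives (1).

For (2) we have to show $\ip{K\nabla\chi}=0$. Let $\varphi_L=\varphi(\cdot/L)$, where $\varphi$ is a smooth cutoff function supported in the unit ball. Since $\sum_eK\nabla(\varphi_L\chi)=0$,
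\[
L^{-2}\Big|\sum_e\varphi_LK\nabla\chi\Big|\le C\Big(L^{-1}\max_{|x|\le2L}|\chi|\Big)\Big(L^{-2}\sum_{e\subset B(0,2L)}|K|\Big),
\]
where $\varphi_L$ is evaluated at either endpoint of $e$. The first factor is bounded and tends to zero, and the second is uniformly integrable. Take expectations.
\end{proof}

\subsection{The stationary cell formula}

Call a stationary pair \emph{regular} if it is a function of $\sigma$, if $\mu$ is bounded above and away from zero, and if $K=\hat v+\nabla^\perp\psi$ with $\psi$ bounded and stationary. Let $\bar f(v)$ be the infimum in \eqref{eq:stat} over regular pairs. Then $\bar f$ is convex and $\lambda|v|^2\le\bar f(v)\le\Lambda|v|^2$. Define
\[
H(p)=\sup_v\{2p\cdot v-\bar f(v)\}.
\]
Thus $H(p)>0$ for $p\ne0$, and $\bar f(v)=\max_p\{2p\cdot v-H(p)\}$. The proof of the next statement is a variant of the minimax argument in \cite{KRV}.

\begin{prop}\label{prop:cal}
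For every $p\in\R^2$ there is a stationary calibration of slope $p$ and level $H(p)$ which is a function of $\sigma$. Moreover $f=\bar f$, and \eqref{eq:stat} holds.
\end{prop}

\begin{proof}
In the first two steps, all fields are stationary functions of $\sigma$.

\emph{Step 1: A fixed density.} We use the Weyl decomposition, see \cite{JKO,Biskup}. The square-integrable flows split orthogonally into the constant flows, the closure of the gradients of bounded functions, and the closure of the flows $\nabla^\perp\psi$ with $\psi$ bounded. The first two spaces make up the gradients, and the first and last make up the divergence-free flows.

Let $\mu$ be bounded above and away from zero. Let $\xi$ minimize $\ip{\theta(\mu)\xi^2/\sigma}$ among gradients of slope $p$. Then $K=\theta(\mu)\xi/\sigma$ is divergence-free. By density and homogeneity,
\begin{equation}\label{eq:fixedmu}
\ip{\theta(\mu)\xi^2/\sigma}=2p\cdot[K]-\ip{\sigma\ell(\mu,K)}\le H(p)\ip\mu .
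\end{equation}

\emph{Step 2: Separation.} Let $\mathcal Z$ be the set of integrable $z$ with $z\ge\sum_y\alpha(\cdot,y)$ for some $(\xi,\alpha)$ satisfying \eqref{eq:cal1}, where $\xi$ is a square-integrable gradient of slope $p$. This set is convex. Suppose that the constant $H(p)$ is not in its $L^1$-closure. Then there is a bounded $\mu$ with $\inf_{z\in\mathcal Z}\ip{\mu z}>H(p)\ip\mu$, and necessarily $\mu\ge0$.

Apply Step 1 to $\mu'=\mu+\delta$, and put
\[
\alpha(x,y)=\sigma_e^{-1}\xi(x,y)^2\,\partial_1\theta(\mu'(x),\mu'(y)),\qquad z=\sum_y\alpha(\cdot,y).
\]
Concavity and homogeneity of $\theta$ give \eqref{eq:cal1}. Euler's identity and \eqref{eq:fixedmu} give $\ip{\mu z}\le\ip{\mu'z}\le H(p)\ip{\mu'}$. For small $\delta>0$ this is a contradiction.

Hence there are $z_k\in\mathcal Z$ with $z_k\to H(p)$ in $L^1$. The corresponding $\alpha_k$ are uniformly integrable, and the $\xi_k$ are bounded in $L^2$. By convexity, any weak limit point is the required calibration.

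\emph{Step 3: Identification of $f$.} Let $(m,J)$ be a competitor in \eqref{eq:cell}. The flow $J-\hat v$ is divergence-free and supported in the square, so it is orthogonal to $\xi$. Summing the excess over the square gives
\[
\sum_{e\subset[0,L]^2}\sigma_e\ell_e(m,J)\ge2\sum_{e\subset[0,L]^2}\hat v\,\xi-H(p)L^2 .
\]
By the ergodic theorem, $f(v)\ge2p\cdot v-H(p)$ for all $p$, so $f\ge\bar f$.

Conversely, take a regular pair with $\ip\mu=1$. Restrict $\mu$ to $[0,L]^2$ and normalize its mass. Set $\psi$ to zero outside the square and in a boundary layer of fixed width. This gives a competitor in \eqref{eq:cell}, and the layer contributes $O(L)$. Hence $f\le\bar f$. Finally, by Lemma \ref{lem:divcurl}, every pair admissible in \eqref{eq:stat} has energy at least $2p\cdot v-H(p)$ for all $p$.
\end{proof}

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

The dual formula for the effective conductivity states that $v\cdot a_{\rm hom}^{-1}v$ is the minimum of $\ip{\sigma K^2}$ over stationary divergence-free flows with $[K]=v$. The minimizer forms a stationary pair with $\mu\equiv1$. By Theorem \ref{thm:cell} its energy is strictly larger than $f(v)$ if $v\neq0$.

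Suppose now that the integral in \eqref{eq:U} stays bounded along a sequence. By Section \ref{sec:known}, a subsequence converges to a curve $(\rho,j)$ from $\rho_0$ to $\rho_1$, and
\[
C(\rho_0,\rho_1)\le A(\rho,j)\le\lim\calA_\eps(m^\eps,J^\eps)=C(\rho_0,\rho_1).
\]
So this subsequence is a recovery sequence. The bound on \eqref{eq:U} gives
\[
\int_0^1\sum_x\big(m_t^\eps(x)-M\eps^2\big)_+\,dt\le C\sup_{r\ge M}\frac r{U(r)},
\]
and the right-hand side tends to zero as $M\to\infty$. By Theorem \ref{thm:main}, all of $\rho$ is concentrated on $\{v=0\}$. Then $j=0$ and $\rho_0=\rho_1$, a contradiction. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cell}}

Both theorems follow from one rigidity statement.

\begin{prop}\label{prop:rigid}
Let $(\sigma,\xi,\alpha,\mu,K)$ have a translation invariant law, where $\sigma$ is i.i.d.\ as above, $(\xi,\alpha)$ is a calibration of level $H>0$, and $(\mu,K)$ is a stationary pair. If the excess of $(\mu,K)$ vanishes at all edges and vertices, then $\mu\equiv0$ almost surely.
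\end{prop}

We first deduce the theorems. The proposition is proved in Sections \ref{sec:pos}--\ref{sec:end}.

\subsection{Reduction to the rigidity statement}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Formula \eqref{eq:stat} is part of Proposition \ref{prop:cal}. Suppose that $(\mu,K)$ attains the infimum for some $v\ne0$. Choose $p$ with $f(v)+H(p)=2p\cdot v$. Then $p\ne0$. By \eqref{eq:meanexcess}, the pair has zero excess for the calibration of slope $p$ from Proposition \ref{prop:cal}. Proposition \ref{prop:rigid} gives $\mu\equiv0$, which contradicts $\ip\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For rational $p$, let $(\xi^p,\alpha^p)$ be the calibration from Proposition \ref{prop:cal}. We fix a realization $\sigma$ with two properties. First, Lemma \ref{lem:divcurl}(1) holds for all rational $p$. Second, for every square $Q\subset\R^2$, the law of $\sigma$ seen from a uniformly chosen vertex of $\eps^{-1}Q$ converges to the product law. Almost every $\sigma$ qualifies.

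Let $(m^\eps,J^\eps)$ be a recovery sequence, and put $\mu^\eps=\eps^{-2}m^\eps$ and $K^\eps=\eps^{-1}J^\eps$. Then
\[
\eps\,\partial_t\mu^\eps+\dive K^\eps=0,\qquad\calA_\eps(m^\eps,J^\eps)=\eps^2\int_0^1\sum_e\sigma_e\ell_e(\mu^\eps_t,K^\eps_t)\,dt,
\]
and $\eps^2\int\sum_e|K^\eps|\,dt$ is bounded by the Cauchy--Schwarz inequality. We turn functions of vertices and edges into measures on $(0,1)\times\R^2$ by placing $\eps^2$ times their value at the rescaled vertex or midpoint. Along a subsequence, $\sigma\ell(\mu^\eps,K^\eps)$ converges vaguely to a measure $\nu$, and $\min\{\mu^\eps,M\}$ converges to the limit point $\rho^M$ under consideration.

\emph{Step 1: The limit of the excess.} Let $p$ be rational, let $\chi$ be as in Lemma \ref{lem:divcurl}, and let $\varphi\in C_c^\infty((0,1)\times\R^2)$. We test the continuity equation with $\varphi(t,\eps x)\chi(x)$ and obtain
\[
\Big|\eps^2\int_0^1\sum_e\varphi K^\eps\nabla\chi\,dt\Big|\le C\eps\max_{|x|\le C/\eps}|\chi(x)|\to0 .
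\]
Therefore the excess of $(\mu^\eps,K^\eps)$ converges vaguely to
\begin{equation}\label{eq:limitexcess}
\nu+H(p)\rho-2p\cdot j .
\end{equation}
This measure is nonnegative for all rational $p$, so $\nu\ge f(v)\rho$. The total mass of $\nu$ is at most $A(\rho,j)$. Hence $\nu=f(v)\rho$.

\emph{Step 2: Blow-up.} The measure $\rho^M$ is bounded by $\rho$ and by $M$ times the Lebesgue measure. Suppose that it charges $\{v\ne0\}$. By the differentiation theorem there is a point at which $\rho^M,\rho,j,\nu$ have Lebesgue densities
\[
a_0>0,\qquad r_0<\infty,\qquad r_0v_0,\qquad r_0f(v_0),
\]
with $v_0\ne0$. Choose $p\neq0$ with $f(v_0)+H(p)=2p\cdot v_0$, and rational $p_k\to p$. Choose cubes $I_k\times Q_k$ centered at this point, with side lengths $h_k\to0$ and $\rho$-negligible boundaries. The average of \eqref{eq:limitexcess} for $p_k$ over the $k$-th cube tends to zero.

Let $(\mu_k,K_k)$ be the time average of $(\mu^{\eps_k},K^{\eps_k})$ over $I_k$. Let $x$ be a uniformly chosen vertex of $\eps_k^{-1}Q_k$, and write $\mathbf E$ for the expectation in $x$. Recall that the excess is convex and $\min\{\cdot,M\}$ is concave. If $\eps_k\to0$ fast enough, then
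\begin{gather*}
\mathbf E\,\mu_k(x)\to r_0,\qquad\liminf_k\mathbf E\min\{\mu_k(x),M\}\ge a_0,\\
\mathbf E\Big[\cD_x+\sum_{e\ni x}\cD_e\Big]\to0,\qquad\mathbf E|\dive K_k(x)|\le C\eps_kh_k^{-3}\to0 .
\end{gather*}
The last bound follows from the continuity equation, since the $m_t^\eps$ are probability measures. We may also assume that the law of $\sigma$ seen from $x$ converges to the product law.

By \eqref{eq:split} we have $|K_k|\le C(\theta_e(\mu_k)+\cD_e)$. So the laws of $(\sigma,\xi^{p_k},\alpha^{p_k},\mu_k,K_k)$ seen from $x$ are tight in the product topology. Any limit is translation invariant, and consists of i.i.d.\ weights, a calibration of level $H(p)>0$, and a stationary pair $(\mu,K)$. The excess vanishes by lower semicontinuity, and $\ip{\min\{\mu,M\}}\ge a_0$. This contradicts Proposition \ref{prop:rigid} and proves (1).

If $v\ne0$ almost everywhere, then (1) and the tightness of $m^\eps$ show that the total mass of $\min\{m^\eps,M\eps^2\}$ tends to zero for every $M$. The same holds for $M=M_\eps\to\infty$ slowly enough. The sets $\mathcal K^\eps_t=\{x:m_t^\eps(x)>M_\eps\eps^2\}$ satisfy (2).
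\end{proof}

\subsection{Strict positivity}\label{sec:pos}

For the rest of this section we suppose that Proposition \ref{prop:rigid} fails.

We may assume that $(\xi,\alpha,\mu,K)$ is a function of $\sigma$. Indeed, the product law is ergodic, so almost every ergodic component has the same $\sigma$-marginal. Pass to a component with $0<\ip\mu<\infty$, and let $p=[\xi]$ be its slope. Then \eqref{eq:meanexcess} is zero. Now take conditional expectations given $\sigma$. This preserves the constraints, the slope, $\ip\mu$ and $[K]$, and it does not increase the energy. So \eqref{eq:meanexcess} is still zero, and the excess still vanishes.

Write $\theta_e=\theta_e(\mu)$ and $S=\{\mu>0\}$. By \eqref{eq:split}, vanishing excess means
\begin{equation}\label{eq:EL}
\begin{gathered}
K=\frac{\theta_e\xi}{\sigma_e},\qquad\alpha(x,y)\mu(x)+\alpha(y,x)\mu(y)=\frac{\theta_e\xi^2}{\sigma_e},\\
\sum_{y\sim x}\alpha(x,y)=H\quad\text{for }x\in S.
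\end{gathered}
\end{equation}
In particular $\ip{\sigma\ell}=H\ip\mu$. Thus \eqref{eq:meanexcess} gives $p\cdot[K]=H\ip\mu>0$, and $[K]\ne0$.

Let $G$ be the plane graph formed by the edges with $K\ne0$, directed along the flow. Recall that $\xi=\nabla u$. The function $u$ increases strictly along each edge of $G$. We note two more properties.
\begin{itemize}
\item[(G1)] The vertex set of $G$ is $S$, and every vertex of $G$ has an incoming and an outgoing edge. In particular all components of $G$ are infinite.
\item[(G2)] An edge with an endpoint in $S$ belongs to $G$ if and only if $u$ takes different values at its endpoints.
\end{itemize}
For (G1), observe that $x\in S$ has a neighbor $y$ with $\alpha(x,y)>0$, so that $K(x,y)\ne0$ by \eqref{eq:EL}. Then use $\dive K=0$. For (G2), only the case $x\in S$, $y\notin S$ needs an argument. There $\theta_e=0$, so $\alpha(x,y)=0$. Letting $r\to\infty$ in \eqref{eq:cal1} and using \eqref{eq:vanish}, we get $\xi(x,y)=0$.

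\begin{lemma}\label{lem:pos}
Almost surely $S=\Z^2$.
\end{lemma}

\begin{proof}
A \emph{corner} is a sector between two consecutive edges of $G$ at a vertex. It belongs to one face of $G$, and its angle is $\pi/2$, $\pi$ or $3\pi/2$. We call it \emph{extremal} if both edges point into the vertex or both point out of it. Otherwise we call it \emph{regular}.

\emph{Step 1: Bounded faces have exactly two extremal corners, and unbounded faces have none.} Let the part of $G$ in $[-L,L]^2$ have $V$ vertices, $E$ edges and $F$ bounded faces. These faces are exactly the faces of $G$ inside the box, and Euler's formula gives $E\le V+F$. The number of corners of $G$ at vertices of the box is at most $2E+O(L)$.

By (G1), each vertex has at least two regular corners. Each bounded face has at least two extremal corners, at the maximum and the minimum of $u$ along its boundary. This accounts for $2V+2F$ corners, so only $O(L)$ further extremal corners remain. If the claim failed with positive probability, the ergodic theorem would produce at least $cL^2$ of them.

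\emph{Step 2: Regular right angles.} Let $x_1\to x_2\to x_3$ be a regular corner of angle $\pi/2$, and let $y$ be the fourth vertex of its unit square. Assume that the face of this corner is not the square itself. Then one of $\{x_1,y\}$ and $\{y,x_3\}$ is missing from $G$.

If $\{x_1,y\}$ is missing, (G2) gives $u(y)=u(x_1)<u(x_3)$. By (G2) again, $y\to x_3$ is an edge of $G$, so the square has an extremal corner at $x_3$. In the other case it has one at $x_1$, by the same argument. Thus exactly three sides of the square are in $G$, and they form one regular and one extremal right angle. Consequently, a face which is not a unit square has at most as many regular right angles as extremal corners.

\emph{Step 3: Bounded faces.} Consider a bounded face which is not a unit square. It has no holes, because $G$ has no finite components. Its boundary turns by $2\pi$ in total, so the number of angles $\pi/2$ exceeds the number of angles $3\pi/2$ by four. By Steps 1 and 2 there are at most four right angles. Hence the face is a rectangle with two regular right angles. By Step 2 it has a side of length one.

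So no bounded face has a lattice point in its interior. If all faces are bounded, then $S=\Z^2$.

\emph{Step 4: Unbounded faces.} By Steps 1 and 2, an unbounded face has neither extremal corners nor right angles. Along each of its boundary walks $u$ is strictly monotone. Such a walk is therefore a simple bi-infinite path, and all its turns are to the same side.

The boundary walks of all unbounded faces cut $[-L,L]^2$ in $O(L)$ simple arcs. Close up an arc outside the box. The theorem of turning tangents shows that its total turning, and hence its number of turns, is bounded by an absolute constant. So the box contains only $O(L)$ turns. By the ergodic theorem there are almost surely none, and the boundary walks are lattice lines.

Suppose that unbounded faces occur with positive probability, say with horizontal boundary lines. Then with positive probability no edge of $G$ joins the rows $\Z\times\{0\}$ and $\Z\times\{1\}$. This event is invariant under horizontal shifts, which act ergodically on $\sigma$. So it has probability one, and $K$ vanishes on all vertical edges. Now $K(x,x+e_1)$ is invariant under horizontal shifts, and is therefore a deterministic constant. The constant is not zero since $[K]\ne0$. Again $S=\Z^2$.
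\end{proof}

\subsection{The random walk of the minimizer}

By \eqref{eq:EL} there is a constant $C_0$ with $|K|\le C_0\theta_e$. Define
\[
w(x,y)=C_0\theta_e+\tfrac12K(x,y)\quad\text{for }e=\{x,y\},\qquad w(x,x)=\mu(x),
\]
and $w=0$ for all other pairs. On edges, $w$ is comparable to $\theta_e$ and positive by Lemma \ref{lem:pos}, and $K(x,y)=w(x,y)-w(y,x)$. Since $\dive K=0$,
\[
q(x):=\sum_yw(x,y)=\sum_yw(y,x).
\]
Let $\bP_x$ be the law of the two-sided Markov chain $(X_k)_{k\in\Z}$ with $X_0=x$, forward kernel $P(x,y)=w(x,y)/q(x)$, and backward kernel $P^*(x,y)=w(y,x)/q(x)$. The $\sigma$-finite measure $\bP=\sum_xq(x)\bP_x$ is invariant under time shifts. We write $\bP[Y]$ for the integral of $Y$. Fixing the position at some time gives an event of finite measure, so conditional expectations given positions are defined as usual.

Under $\E[q(0)\bP_0(\cdot)]/\ip q$, the environment seen from the walker is stationary. It is ergodic because all nearest-neighbor steps are allowed. Birkhoff's theorem gives
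\begin{equation}\label{eq:lln}
X_k/k\to b:=[K]/\ip q\ne0\qquad\text{as }|k|\to\infty,\text{ almost surely}.
\end{equation}

For a finite set $Q\subset\Z^2$ and $N\ge1$, let
\[
n_N=\#\{0\le k\le N:X_k\in Q\},\qquad\pi_N=\bP[\,n_N\ge1\mid X_0,X_N\,].
\]
The next lemma says that even if a long path visits $Q$, most paths with the same endpoints do not.

\begin{lemma}\label{lem:bridge}
Almost surely, $N^{-1}\bP[\pi_Nn_N]\to0$ as $N\to\infty$, for every finite $Q$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the total variation norm.

\emph{Step 1: The walk forgets its starting point.} Let $h_l$ be the Shannon entropy of $P^l(0,\cdot)$, averaged over $\sigma$ with the weight $q(0)/\ip q$. Then $0\le h_l\le2\log(2l+1)$. By stationarity,
\[
h_{l+1}-h_l=\frac1{\ip q}\,\E\sum_yw(0,y)\operatorname{KL}\big(P^l(y,\cdot)\,\big|\,P^{l+1}(0,\cdot)\big),
\]
where $\operatorname{KL}$ is the relative entropy. These differences tend to zero along a subsequence. The distance $\|P^l(y,\cdot)-P^{l+1}(0,\cdot)\|$ is nonincreasing in $l$. By Pinsker's inequality it tends to zero almost surely, for $y=0$ and for $y\sim0$. By translation invariance and the triangle inequality,
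\[
\|P^{l+i}(x,\cdot)-P^l(0,\cdot)\|\to0\qquad\text{for all }x\in\Z^2,\ i\in\Z .
\]
The same holds for $P^*$.

Put $\Pi_N=N^{-1}\sum_{k=0}^N(P^*)^k(0,\cdot)\otimes P^{N-k}(0,\cdot)$. For every $z$ and every bounded function $Y$ of the path,
\begin{equation}\label{eq:tail}
\Big\|\frac1N\sum_{k=0}^N\bP_z\big[Y;\,(X_{-k},X_{N-k})\in\cdot\,\big]-\bP_z[Y]\,\Pi_N\Big\|\to0 .
\end{equation}
This follows from the Markov property if $Y$ depends on finitely many times. The general case follows by approximation in $L^1(\bP_z)$.

\emph{Step 2: Capacities are unbounded.} For a finite set $Q'$, let $n'$ be the total number of visits of the two-sided path to $Q'$, and put
\[
\capa(Q')=\sum_{z\in Q'}q(z)\bP_z[1/n'].
\]
By \eqref{eq:lln} there is $C_1$ such that the stationary function
\[
q_1(z)=q(z)\,\bP_z\big(\#\{k:|X_k-z|\le r\}\le C_1r\text{ for all }r\ge1\big)
\]
has positive mean. If $Q'$ is the ball of radius $r$ around the origin, then $\capa(Q')\ge(2C_1r)^{-1}\sum_{z\in Q'}q_1(z)$. This tends to infinity almost surely as $r\to\infty$.

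\emph{Step 3: Conclusion.} Consider the measures
\[
\mathsf T_N=N^{-1}\bP[(X_0,X_N)\in\cdot\,],\qquad\mathsf V_N=N^{-1}\bP[n_N;\,(X_0,X_N)\in\cdot\,].
\]
Then $\pi_N\le\min\{1,d\mathsf V_N/d\mathsf T_N\}$. Shift invariance and \eqref{eq:tail} with $Y=1$ give $\|\mathsf V_N-q(Q)\Pi_N\|\to0$.

Next, $\sum_{k=0}^N\one_{\{X_k\in Q'\}}/n'\le1$. So \eqref{eq:tail} with $Y=1/n'$ shows that $\mathsf T_N$ dominates $\capa(Q')\Pi_N$, up to a measure whose norm tends to zero. With $\tau=q(Q)/\capa(Q')$ we conclude that $\|(\mathsf V_N-\tau\mathsf T_N)_+\|\to0$. Hence the set where $d\mathsf V_N/d\mathsf T_N>2\tau$ has vanishing $\mathsf V_N$-measure, and
\[
\limsup_NN^{-1}\bP[\pi_Nn_N]=\limsup_N\int\pi_N\,d\mathsf V_N\le2\tau\,q(Q).
\]
By Step 2 we can make $\tau$ arbitrarily small.
\end{proof}

\subsection{Amplifying the flow in a tube}

\begin{lemma}\label{lem:amp}
Let $R\ge2$ and $\eta>0$. There are a deterministic finite set $Q\subset\Z^2$, with edge set $B=\{\{x,x+e_i\}:x\in Q,\ i=1,2\}$, and a pair $(\tilde\mu,\tilde K)$ depending measurably on $\sigma$, such that:
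\begin{enumerate}
\item $\dive\tilde K=0$, $\mu/2\le\tilde\mu\le R\mu$ and $|\tilde K|\le CR\,\theta_e$. Outside a deterministic bounded set, $(\tilde\mu,\tilde K)=(\mu,K)$.
\item $\E\sum_{e\in B}|\tilde K-RK|\le\eta|B|$.
\item $\E\sum_e\cD_e(\tilde\mu,\tilde K)\le\eta\sqrt{|B|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ consist of the lattice points in the centered rectangle with side $2T$ parallel to $b$ and side $2\kappa T$ orthogonal to it. We will choose first $\kappa\in(0,1)$ small, then $T$ large, and then $N$ large.

\emph{Step 1: Reweighting the bridges.} Define
\[
Y=\one_{\{n_N\ge T/2,\ \pi_N\le1/(2R)\}},\qquad\Xi=Y-\bP[Y\mid X_0,X_N].
\]
The subtracted term is at most $\min\{\pi_N,1/(2R)\}$, so $1+(R-1)\Xi\in[1/2,R]$. For $w(x,y)>0$ put
\begin{align*}
g(x,y)&=1+\frac{R-1}N\sum_{k=0}^{N-1}\bP[\Xi\mid X_k=x,X_{k+1}=y],\\
g(x)&=1+\frac{R-1}N\sum_{k=0}^{N-1}\bP[\Xi\mid X_k=x].
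\end{align*}
Both functions take values in $[1/2,R]$, and they equal $1$ at distance more than $2N$ from $Q$. Since $\bP[\Xi\mid X_0]=\bP[\Xi\mid X_N]=0$, the sum defining $g(x)$ may also be taken over $k=1,\dots,N$. Therefore
\begin{equation}\label{eq:balance}
\sum_yw(x,y)g(x,y)=q(x)g(x)=\sum_yw(y,x)g(y,x).
\end{equation}
We set
\[
\tilde\mu=g\mu,\qquad\tilde K(x,y)=w(x,y)g(x,y)-w(y,x)g(y,x).
\]
Then (1) holds by \eqref{eq:balance}.

\emph{Step 2: The excess.} We claim that
\begin{equation}\label{eq:mart}
\sum_{x,y}w(x,y)\Big[\big(g(x,y)-g(x)\big)^2+\big(g(x,y)-g(y)\big)^2\Big]\le\frac{2R^2}N\bP[\Xi^2].
\end{equation}
Let $\Delta_k=\bP[\Xi\mid X_0,\dots,X_{k+1}]-\bP[\Xi\mid X_0,\dots,X_k]$. By the Markov property,
\[
\bP[\Delta_k\mid X_k,X_{k+1}]=\bP[\Xi\mid X_k,X_{k+1}]-\bP[\Xi\mid X_k].
\]
By Jensen's inequality and the orthogonality of the $\Delta_k$,
\[
\sum_{x,y}w(x,y)\big(g(x,y)-g(x)\big)^2\le\frac{R^2}N\sum_{k=0}^{N-1}\bP[\Delta_k^2]\le\frac{R^2}N\bP[\Xi^2].
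\]
The other half of \eqref{eq:mart} is the same estimate with time reversed. Moreover,
\begin{equation}\label{eq:Xi}
\bP[\Xi^2]\le\bP[Y]\le\frac2T\bP[n_N]=\frac2T(N+1)\,q(Q).
\end{equation}

We now estimate the two terms in \eqref{eq:split} for $(\tilde\mu,\tilde K)$. Since $\mu>0$, the inequality \eqref{eq:cal1} is an equality at the interior point $(\mu(x),\mu(y))$, by \eqref{eq:EL}. Thus $\alpha(x,y)=\sigma_e^{-1}\xi^2\,\partial_1\theta(\mu(x),\mu(y))$. By \eqref{eq:theta} and \eqref{eq:young}, the second term equals
\[
\frac{\xi^2}{\sigma_e}\int\mu(x)^a\mu(y)^{1-a}\Big(ag(x)+(1-a)g(y)-g(x)^ag(y)^{1-a}\Big)d\varpi(a)\le C\theta_e|\nabla g|^2,
\]
where $\nabla g=g(y)-g(x)$. For the first term we use $\theta_e(\tilde\mu)\ge\theta_e/2$ and $|\theta_e(\tilde\mu)-g(x)\theta_e|\le\theta_e|\nabla g|$. Together with $K=\theta_e\xi/\sigma_e$, this bounds it by
\[
\frac C{\theta_e}\big(\tilde K-g(x)K\big)^2+C\theta_e|\nabla g|^2 .
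\]
Finally,
\begin{gather*}
|\tilde K-g(x)K|\le C\theta_e\big(|g(x,y)-g(x)|+|g(y,x)-g(x)|\big),\\
|\nabla g|\le|g(x,y)-g(x)|+|g(x,y)-g(y)|.
\end{gather*}
Since $w$ is comparable to $\theta_e$, \eqref{eq:mart} and \eqref{eq:Xi} yield, for $T$ large,
\[
\E\sum_e\cD_e(\tilde\mu,\tilde K)\le CR^2\,\frac{|Q|}T\le CR^2\sqrt\kappa\,\sqrt{|B|}.
\]
The constant does not depend on $\kappa$, $T$ or $N$. We fix $\kappa$ so small that (3) holds.

\emph{Step 3: The flow in the tube.} By \eqref{eq:balance} and $g\le R$,
\[
\sum_{e\in B}|\tilde K-RK|\le2\sum_{x\in Q}q(x)(R-g(x))\le\frac{2R}N\sum_{k=0}^{N-1}\bP\big[(1-\Xi)\one_{\{X_k\in Q\}}\big].
\]
We have $1-\Xi\le\one_{\{n_N<T/2\}}+(2R+1)\pi_N$. By Lemma \ref{lem:bridge} and dominated convergence, the contribution of $\pi_N$ tends to zero in expectation as $N\to\infty$. Shifting time in the other contribution, we obtain
\begin{equation}\label{eq:tube}
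\limsup_{N\to\infty}\E\sum_{e\in B}|\tilde K-RK|\le2R\sum_{x\in Q}\E\big[q(x)\bP_x(\mathcal F)\big],
\end{equation}
where $\mathcal F$ is the event that the path visits $Q$ fewer than $T/2$ times during $[-T,T]$.

Let $0<\tau<\kappa/2$, and let $x\in Q$ have distance more than $\tau T$ from the boundary of the rectangle. Suppose that $|X_k-x-kb|\le\tau T$ for all $|k|\le T$. Since $|b|\le1$, the path stays in $Q$ for $T/2$ steps in the time direction which leads towards the middle of the rectangle. So $\mathcal F$ does not occur. By \eqref{eq:lln}, the right-hand side of \eqref{eq:tube} is at most $CR\,(\tau/\kappa+o(1))|Q|$ as $T\to\infty$. Taking $\tau$ small, then $T$ large, and then $N$ large gives (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}\label{sec:end}

We change the weights in a way that preserves their law, and find a pair for which \eqref{eq:meanexcess} is negative.

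Choose $s_0$ with $\beta=\Prob(\sigma_e\le s_0)\in(0,1)$. This is the only use of the assumption that the law is not a Dirac mass. With positive probability, all four edges at the origin have weight larger than $s_0$. By Lemma \ref{lem:pos} and (G1), one of them then carries flux. Call an edge \emph{active} if
\[
\sigma_e\ge s_0+\delta,\qquad|K|\ge\delta,\qquad\theta_e\le1/\delta .
\]
We fix $\delta\in(0,1)$ so small that the expected number of active edges among $\{0,e_1\}$ and $\{0,e_2\}$ is at least $2\delta$.

Apply Lemma \ref{lem:amp} with $\eta=\delta^2/4$ and a number $R\geq2$ to be chosen. Write $\tilde\ell_e=\ell_e(\tilde\mu,\tilde K)$, and let $\mathcal B$ be the set of active $e\in B$ with $|\tilde K|\ge R\delta/2$. Property (2) and Markov's inequality give $\E|\mathcal B|\ge\delta|B|/2$. Since $\tilde\mu\le R\mu$,
\begin{equation}\label{eq:active}
\tilde\ell_e\ge R\delta^3/4\qquad\text{for }e\in\mathcal B .
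\end{equation}

\emph{Step 1: Lowering the weights.} Put $\gamma=|B|^{-1/2}$. Independently for each $e\in B$ with $\sigma_e>s_0$, replace $\sigma_e$ with probability $\gamma$ by a fresh sample from the law conditioned on $[\lambda,s_0]$. Call the result $\sigma^\downarrow$. Its law has a density $Z$ with respect to the law of $\sigma$. This density depends only on the weights in $B$, and
\[
\E Z(\sigma)^2=\Big(1+\gamma^2\,\frac{1-\beta}\beta\Big)^{|B|}\le e^{1/\beta}.
\]
Let $M=32e^{1/\beta}\delta^{-2}$ and $\mathcal G=\{Z(\sigma^\downarrow)\le M\}$. Then $\Prob(\mathcal G^c)\le\E Z(\sigma)^2/M\le\delta^2/32$.

The number $\mathsf n$ of replaced edges in $\mathcal B$ satisfies $\E\,\mathsf n\ge\delta\sqrt{|B|}/2$ and $\E\,\mathsf n^2\le2|B|$. By the Cauchy--Schwarz inequality, $\E[\mathsf n\one_{\mathcal G}]\ge\delta\sqrt{|B|}/4$. Each such edge is lowered by at least $\delta$, so \eqref{eq:active} gives
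\begin{equation}\label{eq:gain}
\E\Big[\one_{\mathcal G}\sum_{e\in B}(\sigma_e-\sigma_e^\downarrow)\,\tilde\ell_e\Big]\ge\frac{R\delta^5}{16}\sqrt{|B|}.
\end{equation}

Let $\ell_e^\downarrow$ be the value of $\ell_e(\mu,K)$ in the environment $\sigma^\downarrow$. Given $\sigma^\downarrow$, an edge has been replaced with probability at most $\gamma/\beta$. Hence
\begin{equation}\label{eq:loss}
\begin{aligned}
\E\Big[\one_{\mathcal G}\sum_{e\in B}(\sigma_e-\sigma_e^\downarrow)\,\ell_e^\downarrow\Big]&\le\frac{\Lambda\gamma}\beta\sum_{e\in B}\E\big[Z(\sigma)\one_{\{Z(\sigma)\le M\}}\ell_e\big]\\
&\le\frac{\Lambda M}\beta\ip\ell\sqrt{|B|}.
\end{aligned}
\end{equation}
The constant in \eqref{eq:loss} does not depend on $R$.

\emph{Step 2: A move which preserves the law.} Let $\Pi$ be the joint law of the restrictions of $\sigma$ and $\sigma^\downarrow$ to $B$, restricted to the event $\mathcal G$. Let $\Pi^T$ be its image under exchange of the two components. The marginals of $\Pi$ are bounded by $1$ and by $M$ times the product law. So the symmetric measure $(\Pi+\Pi^T)/(1+M)$ can be completed, by mass on the diagonal, to a coupling of the product law with itself. This coupling defines a random move of the weights in $B$ which preserves their law. We call the move \emph{down} if it comes from $\Pi$, and \emph{up} if it comes from $\Pi^T$.

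Take $n_0$ so large that the translates by $n_0\Z^2$ of $B$ and of the bounded set in Lemma \ref{lem:amp} are far apart. Apply the move independently in each $B+z$, $z\in n_0\Z^2$. The resulting weights $\sigma'$ have the same law as $\sigma$.

Define $(\mu',K')$ as follows. Start from $(\mu,K)$, computed in the environment $\sigma$. Around each $z$ at which a down move took place, replace it by the translate of $(\tilde\mu,\tilde K)$, also computed in the environment $\sigma$. Then $(\sigma',\mu',K')$ is integrable and invariant in law under $n_0\Z^2$, and $\dive K'=0$. We have $[K']=[K]$, because each modification is divergence-free and finitely supported.

\emph{Step 3: Comparison.} The calibration is a function of the weights. Evaluated at $\sigma'$, it again has slope $p$ and level $H$. We apply Lemma \ref{lem:divcurl} to it and use that \eqref{eq:meanexcess} vanishes for $(\sigma,\mu,K)$. This gives
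\begin{equation}\label{eq:compare}
\ip{\sigma'\ell(\mu',K')}+H\ip{\mu'}\ge\ip{\sigma\ell(\mu,K)}+H\ip\mu .
\end{equation}

We compute the difference of the two sides in one period. Since $\sum_e(\tilde K-K)\xi=0$ and $\sum_y\alpha(\cdot,y)=H$, a down move changes the total by
\[
\sum_e\cD_e(\tilde\mu,\tilde K)-\sum_{e\in B}(\sigma_e-\sigma'_e)\tilde\ell_e .
\]
An up move changes it by $\sum_{e\in B}(\sigma_e'-\sigma_e)\ell_e$. For an up move the roles of the old and new weights are exchanged, so the expected change is the left-hand side of \eqref{eq:loss}, divided by $1+M$.

We multiply \eqref{eq:compare} by $(1+M)n_0^2$ and insert Lemma \ref{lem:amp}(3), \eqref{eq:gain} and \eqref{eq:loss}. The result is
\[
0\le\Big(\frac{\delta^2}4-\frac{R\delta^5}{16}+\frac{\Lambda M}\beta\ip\ell\Big)\sqrt{|B|}.
\]
This is false for large $R$, and Proposition \ref{prop:rigid} is proved. \qed

\section{Proof of Theorem \ref{thm:finsler}}

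By Proposition \ref{prop:cal} it suffices to consider regular pairs. We orient all edges to the right or upwards, and evaluate $K$ in this orientation.

\emph{Step 1: Along an axis.} Let $s^2=\E\zeta_e^2>0$. For an integer $L\geq1$ put $\phi_k=L^{-1}(1-|k|/L)_+$, so that $\sum_k\phi_k=1$. On the unit square with lower left corner $x$, define
\[
\psi(x)=-\frac14\sum_k\phi_k\,\zeta_{\{x+ke_1,\,x+(k+1)e_1\}} .
\]
Let $K=\hat e_1+\nabla^\perp\psi$, and let
\[
\mu(x)=K(x,x+e_1)=1+\psi(x)-\psi(x-e_2)\in[1/2,3/2].
\]
We have $\E(\psi(e_1)-\psi(0))^2\le L^{-3}$. So the vertical edges contribute at most $CL^{-3}$ to the energy. On the edge $e=\{0,e_1\}$, Taylor expansion gives
\[
\ell_e=\tfrac32\mu(0)-\tfrac12\mu(e_1)+O\big(|\mu(e_1)-\mu(0)|^2\big).
\]
Moreover $\E[\zeta_e\mu(0)]=-s^2\phi_0/4$ and $\E[\zeta_e\mu(e_1)]=-s^2\phi_{-1}/4$. Since $\phi_{-1}\le\phi_0=1/L$,
\[
f(1,0)\le1-\frac{\delta s^2}{4L}+\frac C{L^3}.
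\]
Taking for $L$ a large multiple of $\delta^{-1/2}$ gives the first estimate.

\emph{Step 2: Along the diagonal.} Let $(\mu,K)$ be regular, with $\ip\mu=1$ and $[K]=(1,1)$. For $e=\{x,y\}$ put $\bar\mu_e=(\mu(x)+\mu(y))/2$ and
\[
d_e=\frac{(K-\theta_e)^2}{\theta_e}+\bar\mu_e-\theta_e\ge0 .
\]
Then $\ell_e=2K-\bar\mu_e+d_e$, so that $\ip\ell=2+\ip d$. Also $|\ell_e-K|\le|K-\theta_e|+d_e$ and $\delta|K-\theta_e|\le d_e/4+\delta^2\theta_e$. For $\delta\le1/4$ it follows that
\begin{equation}\label{eq:diag}
\ip{\sigma\ell}\ge2+\tfrac12\ip d-2\delta^2+\delta\ip{\zeta K}.
\end{equation}
We claim that there is $C_2\ge1$ such that for all $t\in(0,1/2]$
\begin{equation}\label{eq:entropy}
-t\ip{\zeta K}\le C_2\log(1/t)\ip d+C_2t^2 .
\end{equation}
With $t=2C_2\delta\log(1/\delta)$, the inequalities \eqref{eq:diag} and \eqref{eq:entropy} give the second estimate.

To prove the claim, we compare two laws of the environment and a walk $X_0,\dots,X_N$ started at the origin. Let $q(x)=\sum_yK(x,y)_+$. Under $\mathbb Q$, the environment has density $q(0)/\ip q$, and the walk has transition probabilities $K(x,y)_+/q(x)$. The environment seen from the walker is stationary because $\dive K=0$. Under $\mathbb Q'$, the environment has its original law, and the steps are independent of it and of each other. Each of $e_1,e_2$ has probability $(1-t^2)/2$, and each of $-e_1,-e_2$ has probability $t^2/2$.

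Let $\Sigma$ be the sum of $-\zeta_e$ over the forward steps and of $\zeta_e$ over the backward steps. Then $\E_{\mathbb Q}\Sigma=-N\ip{\zeta K}/\ip q$. The steps at which the sum of the two coordinates reaches a new maximum use distinct edges. The number of other steps is at most twice the number of backward steps. By Hoeffding's lemma,
\[
\E_{\mathbb Q'}e^{t\Sigma}\le e^{t^2N/2}\big(1+t^2(e^{2t}-1)\big)^N\le e^{Ct^2N}.
\]
Let $k(x)$ be $q(x)$ times the relative entropy of a $\mathbb Q$-step from $x$ with respect to a $\mathbb Q'$-step. Then $\operatorname{KL}(\mathbb Q|\mathbb Q')\le O(1)+N\ip k/\ip q$. The entropy inequality and the limit $N\to\infty$ give
\begin{equation}\label{eq:ent2}
-t\ip{\zeta K}\le\ip k+Ct^2\ip q .
\end{equation}

It remains to bound $k$. By \eqref{eq:young}, $(\sqrt{\mu(x)}-\sqrt{\mu(y)})^2\le Cd_e$. Hence, for each edge $e$ at $x$,
\begin{equation}\label{eq:local}
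(K_e-\mu(x))^2\le Cd_e\bar\mu_e\le Cd_e\big(\mu(x)+d_e\big).
\end{equation}
Suppose first that $|K_e-\mu(x)|\le\mu(x)/2$ for all four edges at $x$. Then the walk leaves $x$ forwards. Bounding the relative entropy by the $\chi^2$-distance and using \eqref{eq:local},
\[
k(x)\le C\sum_{e\ni x}\frac{(K_e-\mu(x))^2}{\mu(x)}+Ct^2q(x)\le C\sum_{e\ni x}d_e+Ct^2q(x).
\]
Otherwise \eqref{eq:local} gives $q(x)\le C\max_{e\ni x}|K_e-\mu(x)|\le C\sum_{e\ni x}d_e$, and we use $k(x)\le q(x)\log(2/t^2)$. Finally, $\ip q\le C(1+\ip d)$ because $|K|\le2\theta_e+d_e$. Inserting these bounds in \eqref{eq:ent2} proves \eqref{eq:entropy}.

\emph{Step 3: Conclusion.} By \eqref{eq:stat}, $f$ is invariant under the symmetries of the lattice. If it were a quadratic form, it would be a multiple of $|v|^2$, and $f(1,1)=2f(1,0)$. For small $\delta$ the two estimates exclude this. \qed

\begin{thebibliography}{99}

\bibitem{AH} D. Ahlberg and C. Hoffman, \emph{Random coalescing geodesics in first-passage percolation}, arXiv:1609.02447.

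\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. 130 (1990).

\bibitem{BB} J.-D. Benamou and Y. Brenier, \emph{A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. 84 (2000).

\bibitem{BC} I. Benjamini and N. Curien, \emph{Ergodic theory on stationary random graphs}, Electron. J. Probab. 17 (2012).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015).

\bibitem{BKS} I. Benjamini, G. Kalai, and O. Schramm, \emph{First passage percolation has sublinear distance variance}, Ann. Probab. 31 (2003).

\bibitem{Biskup} M. Biskup, \emph{Recent progress on the random conductance model}, Probab. Surv. 8 (2011).

\bibitem{BK} R. M. Burton and M. Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. 121 (1989).

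\bibitem{CH} P. Carmona and Y. Hu, \emph{On the partition function of a directed polymer in a Gaussian random environment}, Probab. Theory Related Fields 124 (2002).

\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li, and H. Zhou, \emph{Fokker--Planck equations for a free energy functional or Markov process on a graph}, Arch. Ration. Mech. Anal. 203 (2012).

\bibitem{CSY} F. Comets, T. Shiga, and N. Yoshida, \emph{Directed polymers in a random environment: path localization and strong disorder}, Bernoulli 9 (2003).

\bibitem{DH} M. Damron and J. Hanson, \emph{Bigeodesics in first-passage percolation}, Comm. Math. Phys. 349 (2017).

\bibitem{DEP} B. Dembin, D. Elboim, and R. Peled, \emph{Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation}, Geom. Funct. Anal. 34 (2024).

\bibitem{EM} M. Erbar and J. Maas, \emph{Ricci curvature of finite Markov chains via convexity of the entropy}, Arch. Ration. Mech. Anal. 206 (2012).

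\bibitem{EMW} M. Erbar, J. Maas, and M. Wirth, \emph{On the geometry of geodesics in discrete optimal transport}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{GLM} W. Gangbo, W. Li, and C. Mou, \emph{Geodesics of minimal length in the set of probability measures on graphs}, ESAIM Control Optim. Calc. Var. 25 (2019).

\bibitem{GY} Y. Gao and N. K. Yip, \emph{Homogenization of Wasserstein gradient flows}, arXiv:2312.01584.

\bibitem{GT} N. Garc\'ia Trillos, \emph{Gromov--Hausdorff limit of Wasserstein spaces on point clouds}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{GM} N. Gigli and J. Maas, \emph{Gromov--Hausdorff convergence of discrete transportation metrics}, SIAM J. Math. Anal. 45 (2013).

\bibitem{GK} P. Gladbach and E. Kopfer, \emph{Stochastic homogenization of dynamical discrete optimal transport}, arXiv:2411.04157.

\bibitem{GKM} P. Gladbach, E. Kopfer, and J. Maas, \emph{Scaling limits of discrete optimal transport}, SIAM J. Math. Anal. 52 (2020).

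\bibitem{GKMP} P. Gladbach, E. Kopfer, J. Maas, and L. Portinale, \emph{Homogenisation of dynamical optimal transport on periodic graphs}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{GMP} P. Gladbach, J. Maas, and L. Portinale, \emph{Stochastic homogenisation of nonlinear minimum-cost flow problems}, arXiv:2412.05217.

\bibitem{IM} Y. Imry and S.-K. Ma, \emph{Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. 35 (1975).

\bibitem{JR} C. Janjigian and F. Rassoul-Agha, \emph{Busemann functions and Gibbs measures in directed polymer models on $\Z^2$}, Ann. Probab. 48 (2020).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

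\bibitem{KRV} E. Kosygina, F. Rezakhanlou, and S. R. S. Varadhan, \emph{Stochastic homogenization of Hamilton--Jacobi--Bellman equations}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{Lacoin} H. Lacoin, \emph{New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$}, Comm. Math. Phys. 294 (2010).

\bibitem{Maas} J. Maas, \emph{Gradient flows of the entropy for finite Markov chains}, J. Funct. Anal. 261 (2011).

\bibitem{Mielke} A. Mielke, \emph{A gradient structure for reaction--diffusion systems and for energy-drift-diffusion systems}, Nonlinearity 24 (2011).

\end{thebibliography}

\end{document}
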